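\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\MLSI}{\textup{(\textbf{MLSI})}}
\newcommand{\CED}{\textup{(\textbf{CED})}}

\begin{document}

\title[Convex entropy decay]{Convex entropy decay via a one-particle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the convex entropy decay estimates of Caputo, Dai Pra
and Posta. For inhomogeneous zero-range processes and Bernoulli--Laplace
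models, we regard a configuration as a background plus one particle. Convexity
takes care of the background, and what remains is an elementary inequality for
a single random walk. If the rate increments lie in $[c,c+\delta]$ with
$\delta\le c$, the argument gives the constant $c$ in place of the original
$c-\delta$. This is the best constant that is uniform in the size of the
system.
\end{abstract}

\maketitle

\section{Introduction}

Convergence to equilibrium in relative entropy can be quantified by functional
inequalities that compare the entropy with its time derivatives. Consider an
irreducible Markov chain on a set $S$, with jump rates $q(\eta,\zeta)$,
generator $\cL$, semigroup $T_t$ and reversible probability $\pi$. The set $S$
is finite unless we say otherwise. For $f:S\to(0,\infty)$, put
$\ent_\pi(f)=\pi[f\log f]-\pi[f]\log\pi[f]$. With
$\varphi(s,t)=(s-t)(\log s-\log t)$, the \emph{entropy production} is
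\begin{equation}\label{I}
I(f):=\cE(f,\log f)=-\pi[f\,\cL\log f]
=\sum_{\{\eta,\zeta\}}\pi(\eta)q(\eta,\zeta)\,\varphi(f(\eta),f(\zeta)),
\end{equation}
where the sum is over unordered pairs. Differentiation gives
$\frac{d}{dt}\ent_\pi(T_tf)=-I(T_tf)$ and $\frac{d}{dt}I(T_tf)=-J(T_tf)$, where
\[
J(f):=\pi[\cL f\,\cL\log f]+\pi\Big[\frac{(\cL f)^2}{f}\Big].
\]
The \emph{convex entropy decay inequality} \CED{} with constant $\kappa>0$
states that
\begin{equation}\label{ced}
\kappa\,I(f)\le J(f)\qquad\text{for all }f>0 .
\end{equation}
It makes $t\mapsto\ent_\pi(T_tf)$ convex, and it is equivalent to
\begin{equation}\label{decay}
I(T_tf)\le e^{-\kappa t}I(f)\qquad\text{for all }f>0,\ t\ge0 .
\end{equation}
Integrating \eqref{decay} over $t\in[0,\infty)$, as in Bakry and \'Emery
\cite{BE}, yields the \emph{modified logarithmic Sobolev inequality} \MLSI{}
\begin{equation}\label{mlsi}
\kappa\,\ent_\pi(f)\le I(f)\qquad\text{for all }f>0 .
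\end{equation}

Caputo, Dai Pra and Posta \cite{CDP} proved \CED{} with $\kappa=c-\delta$ for
zero-range processes on the complete graph whose rate increments lie in
$[c,c+\delta]$, where $0\le\delta<c$. They obtained the same bound for
inhomogeneous Bernoulli--Laplace models, and a criterion for birth and death
processes. Their proofs use a discrete Bochner identity, followed by a
rearrangement of the remaining terms in each model. This method was extended to
entropic Ricci curvature by Fathi and Maas \cite{FM} and to Beckner
inequalities by J\"ungel and Yue \cite{JY}. A second approach, the closest to
ours, uses the convexity of $\varphi$. It was developed by Chafa\"{\i} and
Joulin \cite{CJ} for birth and death processes, and by Conforti \cite{Co} in
general; see also Pedrotti \cite{Pe}. In Conforti's method, whose applications
include zero-range and Bernoulli--Laplace dynamics, one constructs coupling
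rates for each pair of neighboring states and then estimates a sum over a state
and three moves. For zero-range processes, the weaker inequality \MLSI{} is
known for all $\delta$ by Hermon and Salez \cite{HS}, and with constant $c$ by
Caputo, M\"unch and Salez \cite{CMS}. These two results do not give \CED{},
which can fail for large $\delta$ \cite[Section~4.2]{CDP}.

Our aim is a simpler proof of the estimates of \cite{CDP}. We group the terms
of \eqref{I} according to the positions of all particles but one, so that each
group is a covariance under a uniform measure. The motion of the other
particles is handled by convexity, an idea we take from \cite{CJ,Co}. The
motion of the last particle is where inhomogeneity causes difficulty, and here
we differentiate the covariance directly (Lemma~\ref{one}). This produces three
terms, each bounded in one line. No Bochner identity is needed, and there are
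no cross terms to rearrange. The zero-range theorem then follows from two
identities, \eqref{zrI} and \eqref{zrL}, and the Bernoulli--Laplace theorem
from a similar pair. In both cases the constant improves from $c-\delta$ to
$c$, a bound for \CED{} that we have not found in the literature. For
completeness we also prove the abstract criterion and the birth and death
theorem of \cite{CDP}, which need only convexity.

\section{The one-particle approach to (\textbf{CED})}

Let $V$ be a nonempty finite set, and let $\av{\cdot}$ denote the uniform
average over $V$. Operations on vectors are taken coordinatewise. For
$u\in(0,\infty)^V$ define
\begin{equation}\label{Phi}
\Phi(u):=\sum_{\{x,y\}\subset V}\varphi(u_x,u_y)
=|V|^2\big(\av{u\log u}-\av{u}\av{\log u}\big).
\end{equation}
In particular, $\Phi=\varphi$ when $|V|=2$. We write $D\Phi(u)[v]$ for the
derivative of $\Phi$ at $u$ in the direction $v$. In the same notation
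$J(f)=-DI(f)[\cL f]$, so that \CED{} reads
\[
DI(f)[\cL f]\le-\kappa\,I(f).
\]
The left side is linear in the direction $\cL f$. We may therefore split the
jumps into classes and treat each class separately.

The second derivative of $\varphi$ at $(s,t)$ in the direction $(a,b)$ is
$(s+t)(a/s-b/t)^2\ge0$. Hence $\Phi$ is convex, and for positive vectors $u,v$,
\begin{equation}\label{tangent}
D\Phi(u)[v-u]\le\Phi(v)-\Phi(u).
\end{equation}
This has two consequences, familiar from \cite{CJ} and \cite[Section~2.2]{Co}.

\begin{lemma}\label{convex}
\textup{(i)} Let $\cA$ be a Markov generator on a finite set $\Omega$, with
invariant measure $w$. For every $F:\Omega\to(0,\infty)^V$,
\[
\sum_{\xi\in\Omega}w(\xi)\,D\Phi(F(\xi))[\cA F(\xi)]\le0 .
\]
\textup{(ii)} For every $u\in(0,\infty)^V$ and every number $h>0$, we have
$D\Phi(u)[h\one-u]\le-\Phi(u)$.
\end{lemma}

\begin{proof}
Applying \eqref{tangent} to each jump of $\cA$ gives
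$D\Phi(F)[\cA F]\le\cA(\Phi\circ F)$, and the right side has zero integral
under $w$. For (ii), take $v=h\one$ in \eqref{tangent}.
\end{proof}

The main estimate concerns one particle, which jumps from $x$ at rate $d_x$ to
a uniformly chosen site.

\begin{lemma}\label{one}
Let $c>0$ and $d\in[c,2c]^V$. For every $u\in(0,\infty)^V$,
\[
D\Phi(u)\big[d\,(\av u-u)\big]\le-c\,\Phi(u).
\]
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree one in $u$, so we may assume $\av u=1$.
Then $m:=-\av{\log u}\ge0$ by Jensen's inequality. By \eqref{Phi},
$D\Phi(u)[v]=|V|^2\av{v\,(\log u+1-1/u+m)}$, and so
\[
-|V|^{-2}D\Phi(u)[d\,(1-u)]
=\av{d\,(u-1)\log u}+\av{d\,(u-1)^2/u}+m\av{d\,(u-1)} .
\]
Using $(u-1)\log u\ge0$ and $1/u-1\ge-\log u$, we bound the three terms:
\begin{align*}
\av{d\,(u-1)\log u}&\ge c\av{(u-1)\log u}=c\,|V|^{-2}\Phi(u),\\
\av{d\,(u-1)^2/u}&\ge c\av{u-2+1/u}=c\av{1/u-1}\ge cm,\\
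m\av{d\,(u-1)}&=m\big(\av{du}-\av d\big)\ge m(c-2c)=-cm .
\end{align*}
Adding these bounds proves the lemma.
\end{proof}

These two lemmas are all that the examples require. Before turning to them, we
note that \eqref{tangent} also gives the abstract criterion of \cite{CDP}; this
will not be used later. Write
$\cL f(\eta)=\sum_{\gamma\in G}r(\eta,\gamma)\nabla_\gamma f(\eta)$, where $G$
is a set of maps $S\to S$, each with a designated reverse move
$\gamma^{-1}\in G$, and $\nabla_\gamma f(\eta)=f(\gamma\eta)-f(\eta)$.
Multiplying out the definition of $J$ gives
\begin{equation}\label{series}
J(f)=\sum_{\eta,\gamma,\sigma}\pi(\eta)\,r(\eta,\gamma)\,r(\eta,\sigma)\,
B(\eta,\gamma,\sigma),\qquad
B:=\nabla_\gamma f\,\Big(\nabla_\sigma\log f+\frac{\nabla_\sigma f}{f}\Big).
\end{equation}
The criterion \cite[Corollary~2.4 and Proposition~2.5]{CDP} says that
subtracting from the weights in \eqref{series} a measure $\rho$ of the
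following kind gives a lower bound for $J(f)$. (In the notation of \cite{CDP},
$\rho=\pi R$.)

\begin{proposition}
Let $\rho$ be a nonnegative measure on $S\times G\times G$, invariant under
$(\eta,\gamma,\sigma)\mapsto(\eta,\sigma,\gamma)$ and under
$(\eta,\gamma,\sigma)\mapsto(\gamma\eta,\gamma^{-1},\sigma)$. Suppose that
$\gamma\sigma\eta=\sigma\gamma\eta$ and $\gamma^{-1}\gamma\eta=\eta$ on its
support. Then $\rho[B]\ge0$ for every $f>0$.
\end{proposition}

\begin{proof}
Put $F_\sigma(\eta)=(f(\eta),f(\sigma\eta))$, so that
$B=-\partial_1\varphi(F_\sigma(\eta))\nabla_\gamma f(\eta)$. By the two
invariances, $B$ has the same integral as
$B':=B(\sigma\eta,\gamma,\sigma^{-1})
=-\partial_2\varphi(F_\sigma(\eta))\nabla_\gamma f(\sigma\eta)$. On the support
of $\rho$, commutation and \eqref{tangent} give
\[
B+B'=-D\varphi(F_\sigma(\eta))\big[F_\sigma(\gamma\eta)-F_\sigma(\eta)\big]
\ge\varphi(F_\sigma(\eta))-\varphi(F_\sigma(\gamma\eta)).
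\]
The right side has zero integral by the second invariance.
\end{proof}

The same proof applies to countable $S$ and $G$ whenever the sums involved
converge absolutely.

\section{A first example: birth and death processes}

This example uses only Lemma~\ref{convex}. The argument is essentially that of
\cite[Theorem~2.7]{CJ}, written in symmetric coordinates.

Let $S$ be an interval of $\Z$, for instance $\N$, and consider an irreducible
chain with generator
\[
\cL f(n)=a(n)[f(n+1)-f(n)]+b(n)[f(n-1)-f(n)],
\]
where jumps out of $S$ have rate zero. Put $E=\{n:\ n,n+1\in S\}$, and suppose
that a probability $\pi$ satisfies $w(n):=\pi(n)a(n)=\pi(n+1)b(n+1)$ for
$n\in E$. Our hypothesis is:
\begin{itemize}
\item[(\textbf{A})] There is $c>0$ such that, for all $n\in E$, the numbers
$\alpha(n):=a(n)-a(n+1)$ and $\beta(n):=b(n+1)-b(n)$ are nonnegative and
satisfy $\alpha(n)+\beta(n)\ge c$.
\end{itemize}

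Suppose first that $S$ is finite. With $F(n)=(f(n),f(n+1))$ we have
$I(f)=\sum_{n\in E}w(n)\varphi(F(n))$. Let $\cA$ be the generator on $E$ with
birth rate $a(n+1)$ and death rate $b(n)$. It is reversible for $w$, since
$w(n)a(n+1)=w(n+1)b(n+1)$. Comparing coordinates, we find
\[
\big(\cL f(n),\cL f(n+1)\big)
=\cA F(n)+\alpha(n)\big[f(n+1)\one-F(n)\big]+\beta(n)\big[f(n)\one-F(n)\big].
\]
Part (i) of Lemma~\ref{convex} applies to the first term and part (ii) to the
other two. Thus
\[
DI(f)[\cL f]\le-\sum_{n\in E}w(n)\big(\alpha(n)+\beta(n)\big)\varphi(F(n))
\le-c\,I(f).
\]
This is the finite case of the next result, \cite[Theorem~3.1]{CDP}. For
infinite $S$, we define $I(f)\in[0,\infty]$ by the sum in \eqref{I}.

\begin{theorem}\label{bd}
Assume \textup{(\textbf{A})} and let $\kappa=c$. Then \eqref{decay} and
\eqref{mlsi} hold for all positive $f\in L^1(\pi)$, and \eqref{ced} holds for
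all positive $f$ for which the series \eqref{series} converges absolutely.
\end{theorem}

\begin{proof}
It remains to pass to infinite $S$. Suppress the jumps leaving
$S_k=S\cap[-k,k]$. This can only increase $\alpha$ and $\beta$, so the three
inequalities hold on $S_k$. Up to the normalization $\pi(S_k)\to1$, the
functionals $I$ and $J$ of the truncated chain are partial sums of \eqref{I}
and \eqref{series}. Letting $k\to\infty$ gives \eqref{ced}, and gives
\eqref{mlsi} for bounded $f$.

By monotonicity of the rates, the chain started at $n$ moves away from $n$ at
rate at most $a(n)+b(n)$. Hence it does not explode, and for bounded $f$ the
truncated semigroups applied to $f$ converge pointwise to $T_tf$. Fatou's lemma
now gives \eqref{decay} for bounded $f$. For general $f\in L^1(\pi)$, we have
$I(f\wedge M)\le I(f)$, while $T_t(f\wedge M)\uparrow T_tf$ and
$\ent_\pi(f\wedge M)\to\ent_\pi(f)$ as $M\to\infty$. Another use of Fatou's
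lemma completes the proof.
\end{proof}

\begin{remark}
Convergence of \eqref{series} is implicit in \cite{CDP}, where the series is
rearranged. Some condition of this kind is necessary for \eqref{ced}. On $\N$,
take $f(0)=1$ and $f(n+1)-f(n)=1/w(n)\ge1/a(0)$. Then $\cL f(n)=0$ for $n\ge1$,
so $J(f)$ is finite, whereas $I(f)=\lim_n\log f(n)=\infty$.
\end{remark}

\section{Zero-range processes}

Let $S_N$ be the set of $\eta\in\N^L$ with $\sum_x\eta_x=N$, and let
$e_1,\dots,e_L$ be the unit vectors. Given rates $c_x:\N\to[0,\infty)$ with
$c_x(0)=0$, the zero-range generator on the complete graph is
\[
\cL f(\eta)=\frac1L\sum_{x,y=1}^Lc_x(\eta_x)\big[f(\eta-e_x+e_y)-f(\eta)\big].
\]
We use the same symbol $\cL$ for every number of particles, and we assume:
\begin{itemize}
\item[(\textbf{B})] There is $c>0$ such that $c\le c_x(n+1)-c_x(n)\le2c$ for
all $x$ and all $n\ge0$.
\end{itemize}
Fix $N\ge1$. For every $\eta\in\N^L$ put
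\[
w(\eta)=\frac1Z\prod_{x=1}^L\prod_{k=1}^{\eta_x}\frac1{c_x(k)},
\]
with $Z$ chosen so that the restriction $\pi$ of $w$ to $S_N$ is a probability.
Each pair of neighboring configurations has a unique representation
$\{\xi+e_x,\xi+e_y\}$, and $w(\xi+e_x)\,c_x(\xi_x+1)=w(\xi)$. The flow across
this pair is therefore $w(\xi)/L$ in each direction. In particular $w$ is
reversible for $\cL$, both on $S_N$ and on $S_{N-1}$.

Given $f:S_N\to(0,\infty)$, define $F:S_{N-1}\to(0,\infty)^L$ by
$F_x(\xi)=f(\xi+e_x)$. Then \eqref{I} becomes
\begin{equation}\label{zrI}
I(f)=\frac1L\sum_{\xi\in S_{N-1}}w(\xi)\,\Phi(F(\xi)).
\end{equation}
The jump rates in $\xi+e_x$ are those in $\xi$, except for an additional rate
$d_x(\xi):=c_x(\xi_x+1)-c_x(\xi_x)\in[c,2c]$ at the site $x$. Hence
\begin{equation}\label{zrL}
\cL f(\xi+e_x)=\cL F_x(\xi)+d_x(\xi)\big(\av{F(\xi)}-F_x(\xi)\big).
\end{equation}
(This is the classical description of an added, or second class, particle; see
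\cite[Section~2.1]{HS}.) Differentiating \eqref{zrI} in the direction
\eqref{zrL} gives
\[
DI(f)[\cL f]=\frac1L\sum_{S_{N-1}}w\,D\Phi(F)[\cL F]
+\frac1L\sum_{S_{N-1}}w\,D\Phi(F)\big[d\,(\av F-F)\big].
\]
The first term is nonpositive by Lemma~\ref{convex}(i). The second is at most
$-c\,I(f)$ by Lemma~\ref{one}. This proves the following theorem.

\begin{theorem}\label{zr}
Under \textup{(\textbf{B})}, the zero-range process satisfies \CED{}, and hence
\MLSI{}, with $\kappa=c$, for all $L$ and $N$.
\end{theorem}

Increments in $[c,c+\delta]$ with $0\le\delta<c$ satisfy (\textbf{B}), and
$c\ge c-\delta$. So Theorem~\ref{zr} contains \cite[Theorem~4.2]{CDP}.

\subsection{Sharpness of the constant}\label{sharp}
The standard example of one particle with $c_x(n)=cn$ shows that no constant
larger than $c$ works for all $L$, even in \MLSI{}; compare
\cite[Example~3.10]{BT}. Here $\pi$ is uniform, and
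$I(f)=c\,(\ent_\pi(f)-\av{\log f})$ when $\av f=1$. Let $f$ equal $(L+1)/2$ at
one site and $1/2$ elsewhere. Then $0\le-\av{\log f}\le\log2$ and
$\ent_\pi(f)\to\infty$ as $L\to\infty$, so $I(f)/\ent_\pi(f)\to c$.

\subsection{Larger increments}\label{larger}
Suppose that the increments lie in $[c,c+\delta]$ with $c<\delta<2c$. In the
proof of Lemma~\ref{one}, the third term is then at least $-\delta m$. Since
$m\le m+\av{u\log u}=|V|^{-2}\Phi(u)$, the lemma and the theorem hold with the
constant $2c-\delta$.

\section{Bernoulli--Laplace models}

A configuration is now a subset $\eta\subset\{1,\dots,L\}$ of size $N$, with
$1\le N\le L-1$. We write $\eta+x$ and $\eta-x$ for the addition and removal of
a site. Given intensities $\lambda_x>0$, the generator is
\begin{equation}\label{blgen}
\cL f(\eta)=\frac1L\sum_{z\in\eta,\ v\notin\eta}
\lambda_z\big[f(\eta-z+v)-f(\eta)\big].
\end{equation}
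For subsets of any size put $w(\eta)=Z^{-1}\prod_{z\in\eta}\lambda_z^{-1}$,
with $Z$ chosen so that the restriction $\pi$ of $w$ to sets of size $N$ is a
probability. Since $w(\xi+x)\lambda_x=w(\xi)$ for $x\notin\xi$, the flow across
a pair $\{\xi+x,\xi+y\}$ is again $w(\xi)/L$ in each direction, and $w$ is
reversible. We assume:
\begin{itemize}
\item[(\textbf{B}$'$)] There is $c>0$ such that $c\le\lambda_x\le2c$ for all
$x$.
\end{itemize}

\begin{theorem}\label{bl}
Under \textup{(\textbf{B}$'$)}, the Bernoulli--Laplace model satisfies \CED{},
and hence \MLSI{}, with $\kappa=c$, for all $L$ and $N$.
\end{theorem}

\begin{proof}
Put $F^{xy}(\xi)=(f(\xi+x),f(\xi+y))$. Summing over sets $\xi$ of size $N-1$
and sites $x<y$ outside $\xi$, we have
\begin{align}
I(f)&=\frac1L\sum_{\xi,\,x<y}w(\xi)\,\varphi(F^{xy}(\xi)),\notag\\
DI(f)[\cL f]&=\frac1L\sum_{\xi,\,x<y}w(\xi)\,
D\varphi(F^{xy}(\xi))\big[\big(\cL f(\xi+x),\cL f(\xi+y)\big)\big].\label{blD}
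\end{align}
There are three kinds of jumps from $\xi+x$: a particle of $\xi$ moves to a
site other than $y$, a particle of $\xi$ moves to $y$, or the particle at $x$
moves. Accordingly,
\begin{equation}\label{blL}
\begin{split}
\cL f(\xi+x)=\cL^{xy}\big[f(\cdot+x)\big](\xi)
&+\frac1L\sum_{z\in\xi}\lambda_z\big[f(\xi-z+x+y)-f(\xi+x)\big]\\
&+\frac{\lambda_x}L\sum_{v\notin\xi}\big[f(\xi+v)-f(\xi+x)\big],
\end{split}
\end{equation}
where $\cL^{xy}$ is the generator \eqref{blgen}, with the same factor $1/L$,
for $N-1$ particles on the sites other than $x$ and $y$. The same formula holds
with $x$ and $y$ exchanged. We insert both formulas in \eqref{blD} and estimate
the three contributions.

For the first term, fix $x,y$ and sum over $\xi$. Since $w$ is reversible for
$\cL^{xy}$, the contribution is nonpositive by Lemma~\ref{convex}(i).

In the second term, the value $h=f(\xi-z+x+y)$ is the same in both coordinates.
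By Lemma~\ref{convex}(ii) and $\sum_{z\in\xi}\lambda_z\ge c(N-1)$, the
contribution is at most $-c\,\frac{N-1}{L}\,I(f)$.

For the third term, fix $\xi$, let $V$ be its complement, and put
$u=(f(\xi+v))_{v\in V}$. The term equals $\frac{|V|}{L}\lambda_x(\av u-u_x)$,
which does not depend on $y$. By \eqref{Phi}, the sum of the derivatives over
$x<y$ is therefore $\frac{|V|}{L}D\Phi(u)[\lambda\,(\av u-u)]$. Since
$|V|=L-N+1$, Lemma~\ref{one} shows that the contribution is at most
$-c\,\frac{L-N+1}{L}\,I(f)$.

The three bounds add up to $DI(f)[\cL f]\le-c\,I(f)$.
\end{proof}

Theorem~\ref{bl} contains \cite[Theorem~5.1]{CDP}, which gives
$\kappa=c-\delta$ for intensities in $[c,c+\delta]$ with $0\le\delta<c$. The
proof there requires a separate inequality on triples of sites, which is not
needed here. For $N=1$ and $\lambda_x\equiv c$ the model is the random walk of
Section~\ref{sharp}, so $c$ is again the best uniform constant. Finally, the
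variant of Lemma~\ref{one} in Section~\ref{larger} gives $\kappa=2c-\delta$ for
this model as well when $c<\delta<2c$.

\end{document}
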